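\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{clm}{Claim}[thm]
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\title{Node reliability is approximable up to the optimal order of failure probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Suppose that each vertex $v$ of a graph fails independently with probability at most $1/(10t(v))$, where $t(v)$ is the independence number of its neighbourhood. We give a fully polynomial randomised approximation scheme for the probability that the survivors induce a connected subgraph, and a polynomial-time sampler for this subgraph. In particular, these algorithms work for graphs of maximum degree $\Delta$ up to failure probability $1/(10\Delta)$. This is optimal up to the constant, since the problem becomes NP-hard at $(e+o(1))/\Delta$. The result extends the Guo--Jerrum theorem on network reliability from edge failures to vertex and hyperedge failures. We also show that the number and the average size of connected induced subgraphs are hard to approximate in graphs of maximum degree $7$.
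\end{abstract}

\section{Introduction}
A network whose nodes are liable to fail remains usable so long as the surviving nodes can communicate with one another. Call a nonempty set of vertices of a graph $G$ a \textit{connected set} if it induces a connected subgraph. If vertices fail independently, how likely are the survivors to form a connected set, and what does that set typically look like?

When every vertex fails with probability $1/2$, these questions concern the number $N(G)$ of connected sets and their average size $A(G)$. The latter was studied for trees by Jamison \cite{Jam83}, and for general graphs by Kroeker, Mol and Oellermann \cite{KMO18}. Haslegrave \cite{Has22} and Vince \cite{Vin22} proved that the path minimises $A(G)$ among connected graphs of given order. Chen and Ma \cite{CM26} recently proved Vince's conjecture that $A(G)\geq\abs G/2$ for connected graphs of minimum degree at least $3$. Such results give the range of possible behaviour over a class of graphs. Our aim is to determine the behaviour of a given graph.

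The probability that the survivors form a connected set is called the \textit{node reliability}, or residual connectedness, of $G$. Computing it exactly is \#P-hard \cite{SSS91}, so one asks for a \textit{fully polynomial randomised approximation scheme} (FPRAS): an algorithm which, with probability at least $3/4$, finds the answer within a factor $1\pm\varepsilon$, in time polynomial in the input length and $1/\varepsilon$. By a \textit{sampler} for a distribution we mean an algorithm with such a running time whose output is within total variation distance $\varepsilon$ of it.

For edge failures the corresponding problem is solved. Karger \cite{Kar99} gave an FPRAS for the probability of disconnection, and Guo and Jerrum \cite{GJ19} gave one for the probability of remaining connected. The latter also follows from the theorem of Anari, Liu, Oveis Gharan and Vinzant on matroids \cite{ALOV}. An FPRAS for two-terminal reliability was found recently by Feng, Fu and Guo \cite{FFG26}.

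Much less is known for node reliability. Write $N_\lambda(G)=\sum_S\lambda^{\abs S}$, summing over connected sets, and write $A_\lambda(G)$ for the mean size of a connected set chosen with probability proportional to $\lambda^{\abs S}$. If every vertex fails with probability $q$, then the node reliability is $q^{\abs G}N_\lambda(G)$, where $\lambda=(1-q)/q$. Read-McFarland and \v Stefankovi\v c \cite{RS20} (see also Blanca, Cannon and Perkins \cite{BCP24}) found a threshold
\[\lambda_-(\Delta)=\frac{(\Delta-2)^{\Delta-2}}{(\Delta-1)^{\Delta-1}}\sim\frac1{e\Delta}\]
for graphs of maximum degree $\Delta$. Below it, typical connected sets are very small and can be sampled efficiently. For $\lambda_-(\Delta)<\lambda<1$ there is no sampler unless $\mathrm{NP}=\mathrm{RP}$. This leaves open the range $\lambda\geq1$, which contains both the uniform distribution and every network whose nodes work more often than they fail. To our knowledge, no FPRAS was known for any fixed $\lambda\geq 1$, even for cubic graphs.

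We write $\Gamma(v)$ for the neighbourhood of $v$, and $t(v)=t_G(v)$ for the largest size of an independent subset of $\Gamma(v)$, with $t(v)=1$ if $v$ is isolated. All numerical inputs are rational. Our main result shows that the problem becomes tractable again when the nodes are reliable enough.

\begin{thm}\label{main}
Consider graphs in which each vertex $v$ fails independently with a given probability $q_v\leq 1/(10t(v))$. There is an FPRAS for the probability that the surviving vertices form a connected set, and, when this probability is positive, a sampler for the set of survivors conditioned on this event.
\end{thm}

This covers failure probabilities up to $1/(10\Delta)$ in graphs of maximum degree $\Delta$. It also applies to classes of unbounded degree: the bound is $1/20$ for claw-free graphs and $1/50$ for unit disk graphs. The next result shows that only the constant $10$ can be improved. Set
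\[\lambda_+(\Delta)=\frac{(\Delta-3)^{\Delta-1}}{(\Delta-2)^{\Delta-2}}\sim\frac\Delta e.\]

\begin{thm}\label{hard}
Assume $\mathrm{NP}\neq\mathrm{RP}$. For fixed $\Delta\geq4$ and $\lambda_-(\Delta)<\lambda<\lambda_+(\Delta)$, there is no FPRAS for $N_\lambda(G)$ on connected graphs of maximum degree at most $\Delta$. Moreover, neither $N(G)$ nor $A(G)$ has an FPRAS on connected graphs of maximum degree at most $7$.
\end{thm}

Thus, as $\lambda$ increases, the problem passes from easy to hard and back to easy, and the return takes place at $\lambda=\Theta(\Delta)$. In the new tractable range we can also describe the size of a typical connected set.

\begin{cor}\label{size}
For connected graphs $G$ of order $n$ with no induced $K_{1,t+1}$, and for $\lambda\geq10t$, there is an FPRAS for $A_\lambda(G)$. The size of a connected set chosen with probability proportional to $\lambda^{\abs S}$ has variance at most $10n/\lambda$.
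\end{cor}

Theorem \ref{main} applies to hypergraphs as well. There the probability of disconnection has been approximated by Cen, Li and Panigrahi \cite{CLP24} and by Zheng \cite{Zhe26}, but this gives no relative approximation to the probability of remaining connected when that is small.

\begin{cor}\label{hyper}
There is an FPRAS for the probability that a hypergraph remains connected when each hyperedge of size $k$ fails independently with probability at most $1/(10k)$.
\end{cor}

This contains the theorem of Guo and Jerrum for every fixed failure probability $p<1$. Indeed, replacing an edge with failure odds $x=p/(1-p)$ by a path of $m$ edges with odds $x/m$ changes the reliability only by an explicit factor, since at most one edge of the path may fail.

We prove Theorem \ref{main} by running a Markov chain on the boundaries of connected sets. These, unlike the sets themselves, form a family closed under taking subsets. Chen, Chen, Chen, Yin and Zhang \cite{CCCYZ} gave an eigenvalue criterion for rapid mixing on such families. G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{GJMPPS} reproved it by the Bochner method, for which see also \cite{BCDP}. We use the same method, and Claim \ref{bochner} below is a form of their identity. The eigenvalue bound we need comes from the structure of $2$-vertex cuts. The criterion itself can fail when degrees are unbounded, and we make up the deficit using the second-order term of the identity.

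\section{Proofs}
We establish two lemmas. The first concerns the pairs of vertices whose joint failure disconnects a graph. A vertex may lie in arbitrarily many such pairs, as in a long cycle, but the least eigenvalue of the resulting matrix is controlled by the local structure.

\begin{lem}\label{cuts}
Let $K$ be a $2$-connected graph. Set $M_{uv}=1$ if $u\neq v$ and $K-u-v$ is disconnected, and $M_{uv}=0$ otherwise. Then every real vector $y$ satisfies
\[\sum_{u,v}M_{uv}y_uy_v\geq-\sum_v(8t_K(v)-5)y_v^2.\]
\end{lem}
\begin{proof}
We use Tutte's decomposition \cite{Tut66,HT73} in the following form. There is a tree $T$ whose nodes are multigraphs on subsets of $V(K)$. Each node is a cycle of length at least $3$, a simple $3$-connected graph, or a \textit{bond} (two vertices joined by at least three edges), and the following hold.
\begin{itemize}
\item Each edge of $K$ belongs to exactly one node, and is called \textit{real}. The other edges of the nodes are called \textit{virtual}, and correspond to the edges of $T$: two adjacent nodes share one virtual edge, which is in no other node, and their only common vertices are its ends.
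\item The nodes containing a given vertex $v$ form a subtree $T_v$.
\item No two cycles are adjacent in $T$, and no two bonds are adjacent in $T$.
\item $M_{uv}=1$ if and only if $u,v$ are the ends of a virtual edge or are nonadjacent vertices of a cycle node.
\end{itemize}
We call the nodes other than bonds \textit{simple}. Since $K$ is a simple graph, a bond has at most one real edge.

Let $P_{uv}$ be the number of cycle nodes containing both $u$ and $v$, allowing $u=v$. The matrix $P$ is a sum of matrices $\mathbf 1_{V(C)}\mathbf 1_{V(C)}^{\mathsf T}$, so is positive semidefinite. As $2\abs{y_uy_v}\leq y_u^2+y_v^2$, it suffices to prove, for each vertex $v$ and with $t=t_K(v)$, that
\begin{equation}\label{row}
\sum_u\abs{M_{uv}-P_{uv}}\leq8t-5.
\end{equation}
If $T_v$ is a single node then the sum is at most $3$, so assume otherwise. The degree of a node in $T_v$ is the number of its virtual edges at $v$. For $u\neq v$ write $F_u=T_u\cap T_v$.

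\begin{clm}\label{nodes}
The tree $T_v$ has at most $3t-3$ cycle nodes and at most $4t-5$ simple nodes. At most $t$ real edges at $v$ belong to cycle nodes.
\end{clm}
\begin{poc}
For $u\in\Gamma(v)$ the subtree $F_u$ is nonempty. If $u,u'\in\Gamma(v)$ are adjacent, then $T_u,T_{u'},T_v$ intersect pairwise, so $F_u$ meets $F_{u'}$ by the Helly property. Hence no $t+1$ of these subtrees are pairwise disjoint. For subtrees of a tree the packing and transversal numbers are equal, so some set $Y_0$ of at most $t$ nodes of $T_v$ meets $F_u$ for every $u\in\Gamma(v)$.

If a real edge $uv$ belongs to a simple node, then $F_u$ consists of that node alone, since the node has no virtual edge parallel to $uv$. The node is therefore in $Y_0$. A cycle node of $T_v$ has at most one real edge at $v$, so the last assertion follows. Similarly, if a real edge $uv$ belongs to a bond, then $F_u$ consists of the bond and its neighbours.

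Consequently, a node of $T_v$ outside $Y_0$ with degree at most $2$ has degree exactly $2$, and is either a cycle or a bond adjacent to a node of $Y_0$. In particular all leaves are in $Y_0$. Let $Y$ consist of $Y_0$ and the nodes of degree at least $3$, so that $\abs Y\leq2t-2$. The edges of $T_v$ split into at most $2t-3$ paths with ends in $Y$ and interiors outside $Y$. Each interior contains at most one cycle node, since between two of them there would be a bond with no neighbour in $Y_0$. Finally, cycle nodes have degree at most $2$, so those in $Y$ are in $Y_0$. Thus there are at most $t+(2t-3)$ cycle nodes and at most $(2t-2)+(2t-3)$ simple nodes.
\end{poc}

The term $u=v$ in \eqref{row} is at most $3t-3$. If $u\neq v$ and $uv$ is not a virtual edge, then $F_u$ has at most one node, and $M_{uv}=P_{uv}$ unless $uv$ is a real edge of a cycle node. These terms contribute at most $t$.

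If $uv$ is a virtual edge, then the number $c_u$ of simple nodes in $F_u$ is at least $2$, and so $\abs{M_{uv}-P_{uv}}\leq c_u-1$. Root $T_v$ at a simple node. At least $c_u-1$ simple nodes share a virtual edge $uv$ with their parent, so $\sum_u(c_u-1)\leq4t-6$ by Claim \ref{nodes}. The total is at most $8t-9$, proving \eqref{row}.
\end{proof}

The second lemma concerns the Markov chain, which we now define. Let $G$ be a connected graph with vertex set $V$ and a root $r$, and give each vertex a weight
\begin{equation}\label{weights}
0\leq x_v\leq\frac1{10t(v)-1}\leq\frac19.
\end{equation}
We write $B+v$ and $B-v$ for adding and removing an element. For $B\subseteq V-r$, let $S(B)$ be the vertex set of the component of $G-B$ containing $r$. Call $B$ a \textit{boundary} if each of its vertices has a neighbour in $S(B)$. The map $B\mapsto S(B)$ is a bijection from boundaries to connected sets containing $r$. Its inverse sends $S$ to the set of vertices outside $S$ with a neighbour in $S$. For a boundary $B$, set
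\[\mu(B)=\frac1Z\prod_{v\notin S(B)}x_v,\]
where $Z=Z(G,r)$ makes $\mu$ a probability distribution, and set $\mu(B)=0$ for all other sets. Shrinking $B$ can only enlarge $S(B)$, so the support $\cB$ of $\mu$ is closed under taking subsets.

For $B\in\cB$ and distinct $u,v\notin B$, write
\[\rho_v(B)=\frac{\mu(B+v)}{\mu(B)},\qquad\rho_{uv}(B)=\frac{\mu(B+u+v)}{\mu(B)}.\]
We take these quantities to be $0$ if a subscript is in $B$, and we set $\rho_{vv}=0$. Given a real function $f$ on $\cB$, extend it arbitrarily to all subsets of $V$ and put $g_v(B)=f(B+v)-f(B)$. Define
\[Lf(B)=\sum_v\rho_v(B)g_v(B)-\sum_{b\in B}g_b(B-b),\qquad
\cE(f)=\sum_{B\in\cB}\mu(B)\sum_v\rho_v(B)g_v(B)^2.\]
Thus $L$ generates the chain which adds $v$ at rate $\rho_v(B)$ and removes each element at rate $1$. This chain is irreducible and reversible with respect to $\mu$, and $\cE(f)=-\mathbb E_\mu[f\,Lf]$.

\begin{lem}\label{gap}
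If \eqref{weights} holds, then every nonzero eigenvalue of $-L$ is at least $1/7$. Equivalently, $\Var_\mu f\leq7\cE(f)$ for all $f$.
\end{lem}
\begin{proof}
We show that $\mathbb E_\mu(Lf)^2\geq\cE(f)/7$ for every $f$; applying this to an eigenfunction gives the lemma. Write $h_{uv}(B)=g_v(B+u)-g_v(B)$, which is symmetric in $u,v$. We omit the argument $B$ where no confusion can arise, and sums over pairs are always over ordered pairs. Set
\[\cH=\sum_{B\in\cB}\mu(B)\sum_{u,v}\rho_{uv}h_{uv}^2,\qquad Q(B)=\sum_{u,v}(\rho_u\rho_v-\rho_{uv})g_ug_v.\]

\begin{clm}\label{bochner}
$\mathbb E_\mu(Lf)^2=\cE(f)+\cH+\sum_{B\in\cB}\mu(B)Q(B)$.
\end{clm}
\begin{poc}
By reversibility,
\[\mathbb E_\mu(Lf)^2=\sum_{B\in\cB}\mu(B)\sum_v\rho_vg_v\bigl(Lf(B)-Lf(B+v)\bigr).\]
When $\rho_v(B)>0$, the definition of $L$ gives
\[Lf(B)-Lf(B+v)=g_v(B)+\sum_u\bigl(\rho_u(B)g_u(B)-\rho_u(B+v)g_u(B+v)\bigr)+\sum_{b\in B}h_{bv}(B-b).\]
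The first term contributes $\cE(f)$. Since $\rho_v(B)\rho_u(B+v)=\rho_{uv}(B)$, the second contributes
\[\sum_B\mu(B)\Bigl(Q(B)-\sum_{u,v}\rho_{uv}h_{uv}g_v(B)\Bigr).\]
After renaming $B-b$ as $B$ and $b$ as $u$, the third contributes $\sum_B\mu(B)\sum_{u,v}\rho_{uv}h_{uv}g_v(B+u)$. Adding these proves the claim.
\end{poc}

To bound $Q$ we must understand what is lost when a vertex fails. For $C\subseteq V-r$ and $v\in S(C)-r$, let $D_C(v)=S(C)\setminus S(C+v)$. This is the set of vertices of $S(C)$ all of whose paths to $r$ in $G-C$ contain $v$. It has the following properties.
\begin{enumerate}
\item[(i)] $D_C(v)$ is connected, and $v$ is its only vertex with a neighbour in $S(C)\setminus D_C(v)$.
\item[(ii)] If $v\in D_C(u)-u$, then $D_C(v)\subsetneq D_C(u)$. If $v\notin D_C(u)$ and $u\notin D_C(v)$, then $D_C(u)\cap D_C(v)=\varnothing$.
\end{enumerate}
Only the last statement needs comment. A path from $r$ to a common element $a$ would contain both $u$ and $v$, say in that order. Replacing its part up to $v$ by a path avoiding $u$ would show that $a\notin D_C(u)$.

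\begin{clm}\label{caro}
Fix $C$, a vertex $u$ and an integer $j$. Let $W\subseteq S(C)-r$, and suppose that for each $v\in W$ the set $D_C(v)$ has size $j$ and contains a vertex $a_v\in\Gamma(u)$ with at most $k_v$ neighbours in $S(C)\setminus D_C(v)$. Then $\sum_{v\in W}1/(k_v+1)\leq t(u)$.
\end{clm}
\begin{poc}
By (ii) the sets $D_C(v)$ for $v\in W$ are disjoint. So the vertices $a_v$ are distinct, and in the graph they induce $a_v$ has degree at most $k_v$. By the Caro--Wei bound, every graph has an independent set of size at least $\sum_a1/(\deg a+1)$.
\end{poc}

Now fix $B\in\cB$, and call $v$ \textit{available} if $\rho_v>0$. Only available vertices contribute to $Q(B)$, and they all lie in $S(B)-r$. For available $v$, write
\[D(v)=D_B(v),\qquad d_v=\abs{D(v)},\qquad y_v=\rho_vg_v,\qquad e_v=\rho_vg_v^2,\]
and set $y_v=e_v=0$ for other $v$. Since $\rho_v=\prod_{a\in D(v)}x_a\leq9^{1-d_v}x_v$, we have
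\begin{equation}\label{ybound}
y_v^2\leq9^{1-d_v}x_ve_v.
\end{equation}
By the AM--GM inequality, $2\abs{y_uy_v}\leq9^{d_u-d_v}y_u^2+9^{d_v-d_u}y_v^2$. Hence any symmetric nonnegative coefficients $c_{uv}$ on pairs of available vertices satisfy
\begin{equation}\label{schur}
\sum_{u,v}c_{uv}\abs{y_uy_v}\leq9\sum_ux_ue_u\sum_vc_{uv}9^{-d_v}.
\end{equation}

We next classify the pairs of distinct available vertices $u,v$. The pair is \textit{nested} if $v\in D(u)$ or $u\in D(v)$. If, say, $v\in D(u)$, then $v$ has no neighbour in $S(B+u+v)=S(B+u)$, so $\rho_{uv}=0$.

If the pair is not nested, then both $u$ and $v$ have neighbours in $S(B+u+v)$. Moreover, $S(B)\setminus S(B+u+v)$ is the disjoint union of $D(u)$, $D(v)$ and a set $X(u,v)$. The last is the union of those components of $G[S(B)]-u-v$ which avoid $r$ and contain neighbours of both $u$ and $v$. There are three cases.
\begin{itemize}
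\item If $X(u,v)\neq\varnothing$, the pair is \textit{separating}. Then $0\leq\rho_{uv}\leq9^{-\abs{X(u,v)}}\rho_u\rho_v$.
\item If $X(u,v)=\varnothing$ and some $b\in B$ has $\Gamma(b)\cap S(B)\subseteq D(u)\cup D(v)$, the pair is \textit{blocked}, and $b$ is a \textit{witness} for it. Then $\rho_{uv}=0$.
\item Otherwise $B+u+v$ is a boundary and $\rho_{uv}=\rho_u\rho_v$.
\end{itemize}
Therefore $Q=Q_1+Q_2+Q_3$, where
\[Q_1=\sum_uy_u^2+\sum_{\text{nested}}y_uy_v,\qquad
Q_2=\sum_{\text{separating}}(y_uy_v-\rho_{uv}g_ug_v),\qquad
Q_3=\sum_{\text{blocked}}y_uy_v.\]

\begin{clm}\label{nested}
$Q_1(B)\geq-\sum_ux_ue_u$.
\end{clm}
\begin{poc}
For $v\in D(u)-u$ use the bound $2\abs{y_uy_v}\leq2^{d_u-1}y_u^2+2^{1-d_u}y_v^2$. For fixed $v$, the relevant vertices $u$ have distinct values $d_u\geq2$ by (ii). So the terms $2^{1-d_u}y_v^2$ total at most $y_v^2$, and are absorbed by the first sum in $Q_1$. For fixed $u$, the other terms total at most $(d_u-1)2^{d_u-1}y_u^2$. By \eqref{ybound} this is at most $(d_u-1)(2/9)^{d_u-1}x_ue_u\leq x_ue_u$.
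\end{poc}

\begin{clm}\label{separating}
$Q_2(B)\geq-\sum_u\bigl(8t(u)-5+t(u)/8\bigr)x_ue_u$.
\end{clm}
\begin{poc}
Each block of $G[S(B)]$ has a unique vertex nearest to $r$; call its other vertices \textit{inner}. Every vertex of $S(B)-r$ is inner in exactly one block. We first check that available vertices $u,v$ form a separating pair if and only if they are inner vertices of a $2$-connected block $K$ with $K-u-v$ disconnected.

If the pair is separating, there is a $u$--$v$ path with nonempty interior in $X(u,v)$, and another with nonempty interior in $S(B+u+v)$. These form a cycle, and the block containing it is disconnected by deleting $u,v$. Both vertices are inner, since neither is $r$ and they are not nested. Conversely, given such a block $K$, the pair is not nested because $K-u$ and $K-v$ are connected. Any component of $K-u-v$ avoiding the vertex of $K$ nearest to $r$ then lies in $X(u,v)$.

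Apply Lemma \ref{cuts} to each $2$-connected block, using the values $y_v$ at its inner vertices and $0$ at the remaining vertex. Since $t_K(v)\leq t(v)$, this and \eqref{ybound} give
\[\sum_{\text{separating}}y_uy_v\geq-\sum_u(8t(u)-5)x_ue_u.\]

For the other terms, fix $u$. If $u,v$ is separating, then $D_{B+u}(v)=D(v)\cup X(u,v)$. This set has size at least $2$, and contains a neighbour of $u$ other than $v$. By (i) and Claim \ref{caro} with $k_v=0$, each size occurs for at most $t(u)$ vertices $v$. Using \eqref{schur} with $c_{uv}=9^{-\abs{X(u,v)}}$ on separating pairs, we obtain
\[\sum_{\text{separating}}\rho_{uv}\abs{g_ug_v}\leq9\sum_ux_ue_u\,t(u)\sum_{j\geq2}9^{-j}=\frac18\sum_ut(u)x_ue_u.\qedhere\]
\end{poc}

No such bound holds for $Q_3$ at each individual boundary. Instead we remove the witness from the boundary, paying for the change with $\cH$. Once restored, the witness has few surviving neighbours, and Claim \ref{caro} limits the number of such vertices near $u$.

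\begin{clm}\label{blocked}
$\displaystyle\sum_{B\in\cB}\mu(B)\abs{Q_3(B)}\leq\cH+\frac9{28}\sum_{B\in\cB}\mu(B)\sum_ut(u)x_ue_u(B)$.
\end{clm}
\begin{poc}
Let $\mathcal T$ be the set of triples $(B,u,b)$ such that $u$ is available at $B$, $b\in B$, and $b$ has a neighbour in $D_B(u)$. For such a triple let $k=\abs{\Gamma(b)\cap S(B+u)}$. Since $B+u$ is a boundary, $k\geq1$.

If $b$ is a witness for a blocked pair $u,v$, then $(B,u,b)\in\mathcal T$, as otherwise $B+v$ would not be a boundary. Also, $D(v)$ contains all $k$ vertices of $\Gamma(b)\cap S(B+u)$. For a fixed triple, it follows from (ii) that the possible vertices $v$ have distinct values $d_v\geq k$. The sum of $9^{-d_v}$ over them is thus at most $\frac98\cdot9^{-k}$. By \eqref{schur},
\[\sum_B\mu(B)\abs{Q_3(B)}\leq\frac{81}8\sum_{(B,u,b)\in\mathcal T}9^{-k}x_u\,\mu(B+u)\,g_u(B)^2.\]
Put $B'=B-b$. Then $g_u(B)=g_u(B')+h_{ub}(B')$, and so
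\[g_u(B)^2\leq\tfrac87g_u(B')^2+8h_{ub}(B')^2.\]
We have $81\cdot9^{-k}x_u\leq1$ and $\mu(B+u)=\mu(B')\rho_{ub}(B')$, so the terms involving $h_{ub}$ total at most $\cH$. Since also $\mu(B+u)=\mu(B')\rho_u(B')\rho_b(B'+u)$, the remaining terms total
\begin{equation}\label{remainder}
\frac{81}7\sum_{B'\in\cB}\mu(B')\sum_ux_ue_u(B')\sum_b9^{-k}\rho_b(B'+u),
\end{equation}
where the last sum is over $b\notin B'$ with $(B'+b,u,b)\in\mathcal T$.

Fix $B'$ and $u$, and let $C=B'+u$. For each $b$ in the last sum, with $B=B'+b$, we have $b\in S(C)$ and $S(C+b)=S(B+u)$. By (i) there is a path from $b$ to $u$ with interior in $D_B(u)-u$. This path with $u$ removed contains $b$ and avoids both $C$ and $S(B+u)$, so it lies in $D_C(b)$. Hence $D_C(b)$ contains a neighbour of $u$. By (i), that neighbour has at most $k$ neighbours in $S(C)\setminus D_C(b)$.

Now $\rho_b(C)\leq9^{-\abs{D_C(b)}}$, and $9^{-k}\leq\frac2{9(k+1)}$ for $k\geq1$. Applying Claim \ref{caro} for each value of $\abs{D_C(b)}$, the last sum in \eqref{remainder} is at most
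\[\frac29t(u)\sum_{j\geq1}9^{-j}=\frac{t(u)}{36}.\]
Since $\frac{81}7\cdot\frac1{36}=\frac9{28}$, the claim follows.
\end{poc}

Finally, combine Claims \ref{bochner}, \ref{nested}, \ref{separating} and \ref{blocked}. The term $\cH$ cancels, and $\frac18+\frac9{28}<\frac12$, so
\[\mathbb E_\mu(Lf)^2\geq\sum_{B\in\cB}\mu(B)\sum_u\Bigl(1-\bigl(\tfrac{17}2t(u)-4\bigr)x_u\Bigr)e_u(B).\]
By \eqref{weights} we have $(\frac{17}2t(u)-4)x_u\leq\frac{17}{20}$. The right-hand side is therefore at least $\frac3{20}\cE(f)\geq\frac17\cE(f)$.
\end{proof}

The main theorem now follows by reducing to the rooted case.

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=\abs G$ and $x_v=q_v/(1-q_v)$. These weights satisfy \eqref{weights}, and continue to do so on passing to an induced subgraph or replacing some of them by $0$.

First suppose that $G$ is connected and has a root $r$. Consider the discrete chain on $\cB$ which chooses $v\in V$ uniformly, removes it with probability $1/2$ if $v\in B$, and otherwise adds it with probability $\rho_v(B)/2$. Each step can be carried out in polynomial time by a graph search. The transition matrix is $I+L/(2n)$. It is lazy, and has spectral gap at least $1/(14n)$ by Lemma \ref{gap}. Also $\mu(\varnothing)=1/Z\geq(9/10)^n$. Started from $\varnothing$, the chain is therefore within total variation distance
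\[\mu(\varnothing)^{-1/2}\exp(-s/(14n))\]
of $\mu$ after $s$ steps. So $O(n^2+n\log(1/\varepsilon))$ steps suffice to sample from $\mu$.

To estimate $Z(G,r)$, order the vertices as $u_1=r,u_2,\ldots,u_n$, so that each after the first has an earlier neighbour. Let $Z_i$ be the value of $Z$ when the weights of $u_1,\ldots,u_i$ are set to $0$. Then $Z_1=Z(G,r)$ and $Z_n=1$. The ratio $Z_{i+1}/Z_i$ is the probability that $u_{i+1}\in S(B)$ under the distribution corresponding to $Z_i$. It is at least $9/10$, because adding $u_{i+1}$ to a connected set which contains $u_1,\ldots,u_i$ but not $u_{i+1}$ preserves connectedness, is injective, and multiplies the weight by at least $9$. By Hoeffding's inequality, polynomially many samples estimate every ratio within a factor $1\pm\varepsilon/(4n)$ with high probability. This gives an FPRAS for $Z(G,r)$, as in \cite{JVV86}.

For general $G$, list the vertices as $v_1,\ldots,v_n$, and let $G_i$ be the component of $G-\{v_1,\ldots,v_{i-1}\}$ containing $v_i$. Grouping connected sets by their first vertex, the node reliability equals
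\[\prod_{v\in V}(1-q_v)\cdot\sum_{i=1}^nZ(G_i,v_i)\prod_{v\notin V(G_i)}x_v.\]
All terms are nonnegative, and we can approximate each, with failure probability reduced by taking medians. This gives the FPRAS. To sample, choose $i$ with probability proportional to the estimate of the $i$th term, and run the chain on $G_i$ with root $v_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{size}]
Theorem \ref{main} applies with $q_v=1/(1+\lambda)$. Since $1\leq\abs S\leq n$, averaging the sizes of polynomially many samples gives an FPRAS for $A_\lambda(G)$.

For the variance, fix a root $r$, and let $a$ and $\sigma^2$ be the mean and variance of $\abs S$ conditioned on $r\in S$. Apply Lemma \ref{gap} with $x_v=1/\lambda$ and $f(B)=\abs{S(B)}$. An available vertex $v$ has $\rho_vg_v^2=\lambda^{-d_v}d_v^2\leq1/\lambda$, so $\sigma^2\leq7n/\lambda$.

Given any connected set $S$, let $j\geq0$ be its distance from $r$, and obtain $S'$ by adding the vertices of a shortest path from $r$ to $S$. The $j$ added vertices are exactly those at distance less than $j$ from $r$ in $G[S']$, so the pair $(S',j)$ determines $S$. Summing over all possible pairs, and using $\lambda\geq10$,
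\[\Var\abs S\leq\mathbb E(\abs S-a)^2\leq\sum_{j\geq0}\lambda^{-j}(\sigma^2+j^2)\leq\frac{70n}{9\lambda}+\frac2\lambda\leq\frac{10n}\lambda.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyper}]
Apply Theorem \ref{main} to the bipartite incidence graph, giving the original vertices failure probability $0$. A hyperedge of size $k$ becomes a vertex $v$ with $t(v)=k$, and the survivors form a connected set exactly when the surviving hypergraph is connected.
\end{proof}

It remains to prove the hardness result. Write $I_F(x)=\sum_Jx^{\abs J}$, summing over the independent sets $J$ of a graph $F$. We use two known theorems.
\begin{enumerate}
\item[(a)] If $d\geq3$ and $x>(d-1)^{d-1}/(d-2)^d$, then $I_F(x)$ has no FPRAS on graphs of maximum degree at most $d$, unless $\mathrm{NP}=\mathrm{RP}$ \cite{SS14,GSV16}.
\item[(b)] For some constant $c>1$, it is NP-hard to approximate the average size of an independent set within a factor $c$ on graphs of maximum degree at most $6$ \cite{GSV20}.
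\end{enumerate}
As in \cite{RS20,BCP24}, we use pendant trees to force chosen vertices into the connected set.

\begin{proof}[Proof of Theorem \ref{hard}]
Consider the complete $(\Delta-1)$-ary tree with $h$ levels. Let $W_h$ be the sum of $\lambda^{\abs S}$ over its vertex sets $S$ which are either empty, or connected and contain the root. Then $W_0=1$ and $W_{h+1}=1+\lambda W_h^{\Delta-1}$. The maximum of $(w-1)/w^{\Delta-1}$ over $w\geq1$ is $\lambda_-(\Delta)$. So the recursion has no fixed point, and $W_h$ increases to infinity. With $\kappa=\lambda^{1/(\Delta-2)}$ we have $\kappa W_{h+1}\geq(\kappa W_h)^{\Delta-1}$, and hence $\log W_h=\Omega((\Delta-1)^h)$. Thus, for any constant $C$, a tree with $O(n)$ vertices achieves $W=W_h\geq C^n$.

Let $F$ have maximum degree at most $\Delta-1$ and large order $n$. Form $G_0$ by subdividing each edge of $F$ once, adding a path on $n$ new vertices, and joining this path to $V(F)$ by a perfect matching. Let $U=V(G_0)\setminus V(F)$. Form $G$ by joining each vertex of $U$ to the root of its own copy of the tree above. Then $G$ is connected and has maximum degree at most $\Delta$, while $\abs{G_0}=O(n)$ and $\abs G=O(n^2)$.

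A set $S\supseteq U$ is connected if and only if $V(F)\setminus S$ is independent in $F$ and $S$ meets each tree in a set counted by $W$. The total weight of these sets is
\[\Sigma=(\lambda W)^{\abs U}\lambda^nI_F(1/\lambda)\geq\lambda^{\abs{G_0}}W^{\abs U}.\]
A connected set which meets $G_0$ but omits a vertex of $U$ avoids the tree at that vertex. Such sets have total weight at most $(1+\lambda)^{\abs{G_0}}W^{\abs U-1}$. Connected sets avoiding $G_0$ lie in a single tree, and grouping them by their highest vertex shows that they have total weight at most $\abs GW$. Taking $C$ large enough, we obtain
\[\Sigma\leq N_\lambda(G)\leq(1+2^{-n})\Sigma.\]
We can compute $W$ exactly in polynomial time. So an FPRAS for $N_\lambda(G)$ gives one for $I_F(1/\lambda)$, using exhaustive enumeration if $\varepsilon=O(2^{-n})$. Since $\lambda<\lambda_+(\Delta)$, this contradicts (a) with $d=\Delta-1$.

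We have $\lambda_-(7)<1<\lambda_+(7)=4096/3125$, which gives the assertion about $N(G)$. For $A(G)$, take $\Delta=7$ and $\lambda=1$. Let $m$ be the average size of a set counted by $W$, which is also computable by recursion, and let $\bar\alpha\geq1/2$ be the average size of an independent set of $F$. The description above gives
\[A(G)=\abs U(1+m)+n-\bar\alpha+O(2^{-n}\abs G).\]
Running an FPRAS for $A(G)$ with $\varepsilon=1/(n\abs G)$ would determine $\bar\alpha$ within a factor $1+o(1)$. By (b) this implies $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\section{Final remarks}
We have determined the order of the upper threshold, but not its constant: for large $\Delta$ the failure probabilities in Theorems \ref{main} and \ref{hard} differ by a factor of about $10e$. We expect the threshold to be $(e+o(1))/\Delta$, as it is for independent sets. The same gap appears in Corollary \ref{hyper}. To see this, given $F$ of maximum degree $k-1$, take the hypergraph on $E(F)\cup\{r\}$ with one hyperedge for each $v\in V(F)$, consisting of $r$ and the edges at $v$. It stays connected exactly when the failures are independent in $F$, so (a) gives hardness beyond $(e+o(1))/k$. An improvement of Lemma \ref{cuts} alone cannot close the gap, since subdividing every edge of $K_{t,t}$ gives a matrix $M$ with least eigenvalue $-t$.

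The uniform distribution remains unresolved for graphs of maximum degree between $3$ and $6$, and for claw-free graphs. Our argument relies on the weight of a failure decaying geometrically in the number of vertices it cuts off, and this decay is absent when $\lambda=1$. It would be particularly interesting to know whether $N(G)$ and $A(G)$ can be approximated efficiently for cubic graphs.

\end{document}
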